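\documentclass[a4paper,reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P_b}
\newcommand{\xa}{x_\alpha}
\newcommand{\ya}{y_\alpha}
\newcommand{\na}{\nabla_\alpha}
\newcommand{\Glim}{\Gamma\hbox{-}\lim}
\newcommand{\Gli}{\Gamma\hbox{-}\liminf}
\newcommand{\Gls}{\Gamma\hbox{-}\limsup}

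\title{\bf Thin structures with measurable growth exponents:\\
the membrane limit and its concentration term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $3d$--$2d$ $\Gamma$-limit of laterally clamped hyperelastic films with variable exponent growth. No convexity or special structure is imposed on the density. The exponents are merely measurable and converge in measure, and their limit may vary across the thickness. Along subsequences, the $\Gamma$-limit is the sum of a membrane energy and a concentration term, which depends only on the class of the deformation modulo the closure of smooth maps. This term vanishes for all approximating exponents if and only if smooth maps are dense in the limit energy space. It can be infinite for uniformly continuous exponents, and it can also be finite and positive.
\end{abstract}

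{\small\tableofcontents}

\section{Introduction}

The equilibria of a hyperelastic film of thickness $\eps$ minimize an integral functional among deformations of $\omega\times(-\eps/2,\eps/2)$, where $\omega\subset\R^2$ is a bounded, connected open set with Lipschitz boundary. In a heterogeneous material the growth rate of the stored energy may change from point to point, and it is then described by a variable exponent $p$. This paper identifies the two-dimensional energy obtained as $\eps\to0^+$ when $p$ is only measurable.

After a dilation of the transverse variable, the problem is posed on $\Omega:=\omega\times I$, with $I:=(-1/2,1/2)$. We write $x=(\xa,x_3)$ and $D_\eps u:=(\na u,\frac1\eps\nabla_3u)$. The admissible deformations form the space $X$ of maps in $W^{1,1}(\Omega;\R^3)$ with zero trace on $\partial\omega\times I$. Let $\cP(U)$ be the class of measurable exponents on $U$ that are bounded and bounded away from $1$ from below. For $p\in\cP(\Omega)$, the energy per unit thickness is
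\begin{equation}\label{Feps}
\cF_\eps(u):=\int_\Omega f\big(\xa,\eps x_3,p_\eps(x),D_\eps u\big)\,dx\quad(u\in X),
\qquad p_\eps(x):=p(\xa,\eps x_3).
\end{equation}
Here $f:\omega\times I\times[1,\infty)\times\R^{3\times3}\to[0,\infty)$ is measurable in the first variable and continuous in the others, and for every $\bar q$ there is $c\ge1$ such that
\begin{equation}\label{fgrowth}
c^{-1}|\xi|^q-c\le f(\xa,y,q,\xi)\le c(1+|\xi|^q)\qquad\hbox{for }1\le q\le\bar q .
\end{equation}
All functionals are extended by $+\infty$ to $L^1(\Omega;\R^3)$, and all $\Gamma$-limits refer to the topology of that space.

For constant exponents the theory starts with \cite{ABP,LDR}, and heterogeneous films are treated in \cite{BFF,BF}. The energies \eqref{Feps} were introduced by Eleuteri, Prinari and Zappale \cite{EPZ}, whose results are the closest to ours. They assume that $p_\eps$ converges to a log-H\"older continuous exponent $p_0(\xa)$, and they compute the $\Gamma$-limit in three cases \cite[Theorems 1.3--1.5]{EPZ}. In the first, $f$ is convex in $\xi$ and $p_\eps\to p_0$ in $L^1$. In the other two, the density is $W(\xa,\xi)^{p_\eps}$ or $a(\xa,\eps x_3)W(\xi)^{p_\eps}$, with $W$ uniformly continuous in $\xi$, and the exponents and weights converge uniformly.

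Bulk problems with variable or nonstandard growth are studied in \cite{CM,MM,Sy,ZP} and, more recently, in \cite{BHHZ,APS}. Zhikov \cite{Z} showed that smooth maps need not be dense in the energy space when the exponent is irregular. Relaxed functionals may then contain singular terms \cite{ABF,MM}. For monotone equations whose exponents converge in measure, one-sided conditions on the exponents select between the two resulting notions of solution \cite{ABO}.

To state our results, given $p_0\in\cP(\Omega)$ we set
\[
\cW:=\Big\{u\in W^{1,1}_0(\omega;\R^3):\ \int_\Omega|\nabla u(\xa)|^{p_0(x)}dx<\infty\Big\},
\qquad \|u\|_{\cW}:=\|\nabla u\|_{L^{p_0(\cdot)}(\Omega)} .
\]
Functions on $\omega$ are identified with functions on $\Omega$ that do not depend on $x_3$. Let $\cH$ be the closure of $C_c^\infty(\omega;\R^3)$ in $\cW$. Let $\cK$ be the closure of the set of $u\in\cW$ such that $|\nabla u|^{p_0+\eta}\in L^1(\Omega)$ for some $\eta>0$. Thus $\cH\subset\cK\subset\cW$. If $p_0=p_0(\xa)$ is log-H\"older continuous, all three spaces equal $W^{1,p_0(\cdot)}_0(\omega;\R^3)$.

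Our first theorem gives the exact range of validity of the membrane formula in the setting of \cite{EPZ}. We denote by $Q$ the quasiconvex envelope in the matrix variable.

\begin{thm}\label{main}
Let $f$ be as above and $p_0\in\cP(\omega)$. Set
\[
f_0(\xa,F):=\min_{b\in\R^3}f\big(\xa,0,p_0(\xa),(F,b)\big),\qquad
\cF(u):=\int_\omega Qf_0(\xa,\nabla u)\,d\xa\quad(u\in\cW).
\]
\begin{itemize}
\item[\rm(a)] $\Glim_{\eps\to0^+}\cF_\eps=\cF$ for every $p\in\cP(\Omega)$ with $p_\eps\to p_0$ in $L^1(\Omega)$ if and only if $\cH=\cW$.
\item[\rm(b)] $\Glim_{\eps\to0^+}\cF_\eps=\cF$ for every $p\in\cP(\Omega)$ with $p_\eps\to p_0$ in $L^\infty(\Omega)$ if and only if $\cK=\cW$.
\end{itemize}
\end{thm}

Already for log-H\"older $p_0$, part (a) removes the convexity, structure, uniform continuity and uniform convergence assumptions of \cite{EPZ}.

The second theorem describes the limit when density fails. It also allows the limit exponent to depend on $x_3$, as happens when $p$ jumps across the mid-plane. Fix $1<p^-\le p^+<\infty$ and $c\ge1$. For $\eps\ge0$ let $p_\eps:\Omega\to[p^-,p^+]$ be any measurable functions, and let $g_\eps:\Omega\times\R^{3\times3}\to[0,\infty)$ be Carath\'eodory integrands. We assume:
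\begin{itemize}
\item[(H1)] $c^{-1}|\xi|^{p_\eps(x)}-c\le g_\eps(x,\xi)\le c(1+|\xi|^{p_\eps(x)})$ for every $\eps\ge0$;
\item[(H2)] as $\eps\to0^+$, $p_\eps\to p_0$ in measure, and $\sup_{|\xi|\le R}|g_\eps(\cdot,\xi)-g_0(\cdot,\xi)|\to0$ in measure for every $R$.
\end{itemize}
By (H1), these convergences also hold in $L^1(\Omega)$. We set
\[
\cG_\eps(u):=\int_\Omega g_\eps(x,D_\eps u)\,dx\quad(u\in X),\qquad
\cG(u):=\int_\omega\overline g(\xa,\nabla u)\,d\xa\quad(u\in\cW),
\]
where, with $Y:=(0,1)^2$, the density $\overline g$ is given by the cell formula of \cite{BFF,BF}:
\begin{equation}\label{cell}
\overline g(\xa,F):=\inf_{\eta,\varphi}\int_{Y\times I}g_0\big(\xa,y_3,(F,0)+D_\eta\varphi(y)\big)\,dy .
\end{equation}
The infimum is over $\eta>0$ and Lipschitz maps $\varphi:Y\times I\to\R^3$ vanishing near $\partial Y\times I$. Given $\eps_k\to0^+$, we define the energy concentrated by a sequence $\{u_k\}\subset X$, and its least value at $u$:
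\begin{align*}
\cC(\{u_k\})&:=\lim_{M\to\infty}\limsup_{k\to\infty}\int_{\{|D_{\eps_k}u_k|>M\}}g_{\eps_k}(x,D_{\eps_k}u_k)\,dx,\\
\cS(u)&:=\inf\big\{\cC(\{u_k\}):\ u_k\in X,\ u_k\to u\hbox{ in }L^1(\Omega;\R^3)\big\}.
\end{align*}

\begin{thm}\label{general}
Assume {\rm(H1)} and {\rm(H2)}. For every sequence $\eps_k\to0^+$,
\begin{equation}\label{split}
\Gli_{k\to\infty}\cG_{\eps_k}\ge\cG,\qquad \Gls_{k\to\infty}\cG_{\eps_k}=\cG+\cS .
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(i)] $\cS(u+\varphi)=\cS(u)$ for all $u\in\cW$ and $\varphi\in\cH$; in particular $\cS=0$ on $\cH$;
\item[\rm(ii)] $c^{-1}\cS_*\le\cS\le c\,\cS_*$, where $\cS_*$ is the term $\cS$ associated with the densities $|\xi|^{p_\eps(x)}$.
\end{itemize}
\end{thm}

Every sequence has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM}, and along it the limit is $\cG+\cS$. Thus oscillations and concentrations contribute independently to the limit. By (ii), whether the membrane formula holds at a given $u$ depends on the exponents alone.

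\begin{cor}\label{layers}
Assume {\rm(H1)} and {\rm(H2)}. If $\cH=\cW$, then $\Glim_{\eps\to0^+}\cG_\eps=\cG$. This is the case, with no regularity in $x_3$, if
\begin{equation}\label{logH}
|p_0(\xa,x_3)-p_0(\ya,x_3)|\le\frac{L}{|\log|\xa-\ya||}\qquad\hbox{for }0<|\xa-\ya|<\tfrac12,\ x_3\in I .
\end{equation}
\end{cor}

If $g_0$ does not depend on $x_3$, then $\overline g$ reduces to the formula of \cite{LDR} (Lemma \ref{celllemma}). Hence Corollary \ref{layers} contains Theorems 1.3, 1.4 and 1.5 of \cite{EPZ}.

The third theorem shows that each of the spaces $\cW$, $\cK$, $\cH$ occurs as the domain of the limit, for every $p_0$. We write $\cF_V$ for the functional equal to $\cF$ on $V$ and to $+\infty$ elsewhere.

\begin{thm}\label{extremes}
Let $f$, $p_0$ and $\cF$ be as in Theorem {\rm\ref{main}}.
\begin{itemize}
\item[\rm(i)] If $p\in\cP(\Omega)$, $p\le p_0$ and $p_\eps\to p_0$ in $L^1(\Omega)$, then $\Glim\cF_\eps=\cF$.
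\item[\rm(ii)] If $p(x)=p_0(\xa)+|x_3|$, then $\Glim\cF_\eps=\cF_{\cK}$. If $p_0\in C(\overline\omega)$, then $\cK=\cH$.
\item[\rm(iii)] For every $q>\mathop{\rm ess\,sup}p_0$ there is an open set $J\subset I$, of density zero at the origin, with the following property. If $p=q$ on $\omega\times J$ and $p=p_0$ elsewhere, then $p_\eps\to p_0$ in $L^1(\Omega)$ and $\Glim\cF_\eps=\cF_{\cH}$.
\end{itemize}
\end{thm}

Consequently, log-H\"older continuity cannot be replaced by uniform continuity in \cite{EPZ}: the exponents $p_0+|x_3|$ and $p_0-|x_3|$ may give different limits (Example \ref{ex1}). Example \ref{ex2} shows that $\cS$ can be finite and positive. Remark \ref{bounds} shows that neither of the bounds $p^->1$, $p^+<\infty$ can be dropped.

The main tool is a decomposition lemma for scaled gradients (Proposition \ref{decomp}). For constant exponents such lemmas are due to \cite{FMP,Kr} in the bulk and to \cite{BoF,BrZ} in thin domains; see \cite{KZ} for Orlicz growth. They rely on maximal or singular integral operators, which in general are unbounded on $L^{p_0(\cdot)}$ when $p_0$ is measurable. Following an idea of Kristensen \cite{Kr}, we measure integrability through the Young measure of a sequence. In this sense, convolutions in $\xa$ at vanishing scales are contractions for every measurable $p_0$. We use them to split a deformation into parts with wavelength much smaller than, comparable to, and much larger than the thickness, and we truncate each part in a different way.

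Section \ref{sec2} collects preliminary material. Section \ref{sec3} contains the decomposition lemma and the semicontinuity results for bounded gradients. The theorems above are proved in Section \ref{sec4}, which ends with the examples.

\section{Notation and preliminary results}\label{sec2}

We write $|E|$ for Lebesgue measure, $s\wedge t:=\min\{s,t\}$, and $T_K$ for the truncation at $\pm K$, applied to each component of a vector. The constant $C$ may change from line to line. For $N\ge1$, $s,t\ge0$ and $p,q\in[1,p^+]$, the mean value theorem gives
\begin{equation}\label{elem}
|(s\wedge N)^p-(s\wedge N)^q|\le N^{p^++1}|p-q|,\qquad
|(s\wedge N)^p-(t\wedge N)^p|\le p^+N^{p^+}|s-t| .
\end{equation}

\subsection{Variable exponent spaces}

The space $L^{p_0(\cdot)}(\Omega)$ is reflexive. Boundedness and convergence to zero in its norm are equivalent to the same properties for the modular $\int_\Omega|\cdot|^{p_0}dx$; see \cite[Chapter 3]{DHHR}. Hence $\cW$ is a reflexive Banach space, and for every closed subspace $V\subset\cW$,
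\begin{equation}\label{closed}
v_k\in V,\quad\sup_k\int_\Omega|\nabla v_k|^{p_0}dx<\infty,\quad v_k\to u\hbox{ in }L^1(\omega;\R^3)
\quad\Longrightarrow\quad u\in V .
\end{equation}
By dominated convergence, $T_Ku\to u$ in $\cW$ as $K\to\infty$, for every $u\in\cW$.

We need mollifiers that preserve the boundary condition. Take a finite smooth partition of unity $\{\zeta_i\}$ on $\overline\omega$, subordinate to the boundary charts and to $\omega$ itself. Take mollifiers $\varrho^i$ supported in the unit disc and, for a boundary chart, inside an open cone of inward directions. Extending $v$ by zero, set $\Pi_\sigma v:=\sum_i\varrho^i_\sigma*(\zeta_iv)$, with $\varrho_\sigma^i:=\sigma^{-2}\varrho^i(\cdot/\sigma)$. For $v\in W_0^{1,1}(\omega;\R^3)$ and small $\sigma$ we have $\Pi_\sigma v\in C_c^\infty(\omega;\R^3)$, $\Pi_\sigma v\to v$ in $L^1$ as $\sigma\to0$, and
\begin{equation}\label{Pi}
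\|\Pi_\sigma v\|_{L^1}+\sigma\|\nabla\Pi_\sigma v\|_{L^1}\le C\|v\|_{L^1},\qquad
|\nabla\Pi_\sigma v(\xa)|\le C\fint_{B_\sigma(\xa)}(|\nabla v|+|v|)\,d\ya .
\end{equation}
The next lemma is Zhikov's argument \cite{Z}, applied layer by layer.

\begin{lemma}\label{density}
If \eqref{logH} holds, then $\cH=\cW$. If $p_0\in C(\overline\Omega)$, then $\cH=\cK$.
\end{lemma}

\begin{proof}
Take $q=p_0$ in the first case and $q=p_0+\eta$, $\eta>0$, in the second. In both cases, for some $L$,
\[
p_0(\xa,x_3)\le q(\ya,x_3)+L/|\log\sigma|\qquad\hbox{whenever }|\xa-\ya|<\sigma<1/2 .
\]
It suffices to show that every bounded $u\in\cW$ with $|\nabla u|^q\in L^1(\Omega)$ belongs to $\cH$. Let $G:=|\nabla u|+|u|$. Let $s$ be the infimum of $q(\cdot,x_3)$ on $\omega\cap B_\sigma(\xa)$. The mean $\mu$ of $G$ on $B_\sigma(\xa)$ is at most $C\sigma^{-2}$, so Jensen's inequality gives
\[
\mu^{p_0(x)}\le1+C\mu^s\le C+C\fint_{B_\sigma(\xa)}G(\ya)^{q(\ya,x_3)}d\ya .
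\]
Integrating over $\Omega$ and using \eqref{Pi}, we see that $\{\Pi_\sigma u\}$ is bounded in $\cW$. Now apply \eqref{closed}.
\end{proof}

\subsection{Lipschitz truncation}

Let $U$ be $\R^2$ or a slab $\R^2\times\eps I$, and let $a\in L^\infty(U)$ be nonnegative. We denote by $\cM_\sigma a(x)$ the supremum of the means of $a$ over the open axis-parallel boxes in $U$ that contain $x$ and have sides at most $\sigma$. By the strong differentiation theorem \cite{JMZ}, $\cM_\sigma a\to a$ a.e.\ as $\sigma\to0$. The convergence therefore holds in $L^s$ of every bounded set, for all $s<\infty$.

The following lemma combines the truncation of \cite{AF} with the weighted covering argument of \cite{FS}.

\begin{lemma}\label{trunc}
Let $\lambda,\ell>0$, with $\ell\le\eps$ if $U$ is a slab, and let $z\in W^{1,1}(U)$. There is a Lipschitz function $w$ on $U$, vanishing at distance greater than $2\ell$ from the support of $z$, such that $|w|\le\lambda\ell$, $|\nabla w|\le C\lambda$ and
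\[
\lambda\int_{\{w\ne z\}}a\,dx\le\lambda\int_{\{|z|>\lambda\ell\}}a\,dx+C\int_U(|\nabla z|-\lambda)_+\,\cM_{5\ell}a\,dx .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $b:=(|\nabla z|-\lambda)_+$. Let $E$ be the union of the open axis-parallel cubes $\mathsf Q\subset U$ of side at most $\ell$ with $\fint_{\mathsf Q}b>\lambda$. Let $Z$ be the set of Lebesgue points $x\notin E$ of $z$ with $|z(x)|\le\lambda\ell$.

Two points $x,y\in Z$ with $|x-y|<\ell/2$ lie in a cube $\mathsf Q\subset U$ of side $2|x-y|$. On every subcube containing $x$ or $y$, the mean of $|\nabla z|$ is at most $2\lambda$. Halving $\mathsf Q$ repeatedly towards $x$ and towards $y$, and summing Poincar\'e's inequalities, we get $|z(x)-z(y)|\le C\lambda|x-y|$. For $|x-y|\ge\ell/2$ the same bound follows from $|z|\le\lambda\ell$. Let $w$ be a Lipschitz extension of $z|_Z$, truncated at $\pm\lambda\ell$.

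By Vitali's lemma there are disjoint cubes $\mathsf Q_i$, among those defining $E$, such that $E\subset\bigcup_i5\mathsf Q_i$. Then
\[
\lambda\int_Ea\,dx\le5^3\sum_i\lambda|\mathsf Q_i|\inf_{\mathsf Q_i}\cM_{5\ell}a\le5^3\int_Ub\,\cM_{5\ell}a\,dx .\qedhere
\]
\end{proof}

\subsection{Quasiconvex envelopes and the cell formula}

For a continuous $g\ge0$, Dacorogna's formula \cite[Theorem 6.9]{Dac} gives $Qg(\xi)$ as the infimum of the mean of $g(\xi+\nabla\varphi)$ over the unit cube, among smooth compactly supported $\varphi$. By (H1) and \cite[Proposition 2.32]{Dac},
\begin{equation}\label{plip}
|Qg_\eps(x,\xi)-Qg_\eps(x,\xi')|\le C(1+|\xi|+|\xi'|)^{p_\eps(x)-1}|\xi-\xi'|,
\end{equation}
with $C$ depending only on $c$ and $p^+$.

\begin{lemma}\label{celllemma}
{\rm(a)} The infimum in \eqref{cell} can be restricted to a sequence $(\eta_j,\varphi_j)$, independent of $(\xa,F)$, with $\varphi_j\in C^1(\overline{Y\times I};\R^3)$. The functional $\cG$ is finite and upper semicontinuous on $\cW$.

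{\rm(b)} If $g_0$ does not depend on $x_3$, then $\overline g=Q\hat g$, where $\hat g(\xa,F):=\min_bg_0(\xa,(F,b))$.
\end{lemma}

\begin{proof}
(a) The integral in \eqref{cell} is continuous under bounded a.e.\ convergence of $(F,0)+D_\eta\varphi$. By mollification, it suffices to take rational $\eta$ and a countable $C^1$-dense family of test maps. Thus $\overline g$ is measurable, and upper semicontinuous in $F$. Moreover $0\le\overline g(\xa,F)\le c+c\int_I|F|^{p_0(x)}dx_3$. Fatou's lemma gives the statement on $\cG$.

(b) We argue as in \cite{LDR,BFF}, omitting $\xa$. By coercivity, $\hat g$ is continuous. For each $y_3$, the integral over $Y$ in \eqref{cell} is at least $Q\hat g(F)$.

Conversely, take $\varphi=\psi(\ya)+\eta y_3b(\ya)$ with $\psi,b\in C_c^\infty(Y;\R^3)$, and let $\eta\to0$. This gives $\overline g(F)\le\int_Yg_0(F+\nabla\psi,b)\,d\ya$. By approximation the same holds for bounded measurable $b$. Choose for $b$ a measurable selection of minimizers and take the infimum over $\psi$.
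\end{proof}

\subsection{$\Gamma$-convergence}

We refer to \cite[Chapters 6 and 8]{DM}. A family $\Gamma$-converges as $\eps\to0^+$ if it does so, to the same limit, along every sequence $\eps_k\to0^+$. The $\Gamma$-limsup of a sequence $F_k$ at $u$ is
\[
\sup_{\rho>0}\ \limsup_{k\to\infty}\ \inf_{\|v-u\|_{L^1}<\rho}F_k(v)
=\inf\Big\{\limsup_{k\to\infty}F_k(u_k):\ u_k\to u\hbox{ in }L^1\Big\}.
\]
It is lower semicontinuous, and it does not change if each $F_k$ is replaced by its lower semicontinuous envelope. It is at most $b$ at $u$ as soon as every subsequence has a further subsequence whose $\Gamma$-limsup at $u$ is at most $b$.

In \cite{EPZ} admissible maps are also required to lie in $L^{p_\eps(\cdot)}(\Omega;\R^3)$. This has no effect on $\Gamma$-limits, since $\cG_\eps(T_Ku)\to\cG_\eps(u)$ as $K\to\infty$ whenever $\cG_\eps(u)<\infty$.

\section{Decomposition and lower semicontinuity}\label{sec3}

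Fix $\eps_k\to0^+$ and write $D_k$, $p_k$, $g_k$, $\cG_k$ for $D_{\eps_k}$, $p_{\eps_k}$, $g_{\eps_k}$, $\cG_{\eps_k}$. Let $\Sigma:=\R^2\times I$. We extend $p_0$ to $\Sigma$ by the value $p^-$, and all other functions on $\Omega$ by zero. For large $k$, all sequences below vanish outside $\Omega':=\omega'\times I$, where $\omega'$ is the $1$-neighbourhood of $\omega$.

A \emph{corrector} is a sequence $w=\{w_k\}$ of Lipschitz maps on $\Sigma$ such that $w_k\to0$ uniformly and $\sup_k\|D_kw_k\|_{L^\infty}<\infty$. It is \emph{interior} if all $w_k$ vanish outside $K\times I$ for some compact $K\subset\omega$. We write $Dw$ for the sequence $\{D_kw_k\}$.

\subsection{A modular for sequences}

For a sequence $G=\{G_k\}$ of scalar or matrix fields we set
\[
[G]:=\sup_{M\ge1}\ \limsup_{k\to\infty}\int_\Sigma(|G_k|\wedge M)^{p_0}dx .
\]
This quantity is monotone in $|G_k|$. It satisfies $[G+H]\le2^{p^+}([G]+[H])$ and $[tG]\le t^{p^+}[G]$ for $t\ge1$.

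An \emph{averaging kernel} $\kappa=\{\kappa_k\}$ is a sequence of probability measures on $\R^2$ whose supports shrink to the origin; the Dirac mass is allowed. Convolutions always act on $\xa$ only. We set
\[
m(\sigma):=\sup_{h\in\R^2,\ |h|\le\sigma}\|p_0(\cdot+(h,0))-p_0\|_{L^1(\Sigma)},
\]
and note that $m(\sigma)\to0$ as $\sigma\to0$.

\begin{lemma}\label{conv}
Let $G\ge0$, let $\kappa$ be a probability measure supported in $\overline B_\sigma$, and let $M,N\ge1$. Then
\begin{equation}\label{convest}
\int_\Sigma\big((\kappa*G)\wedge M\big)^{p_0}dx\le\int_\Sigma(G\wedge N)^{p_0}dx+N^{p^++1}m(\sigma)+p^+M^{p^+}N^{1-p^-}\int_\Sigma G^{p^-}dx .
\end{equation}
In particular, $[\kappa*G]\le[G]$ for every averaging kernel $\kappa$ and every sequence $G$ bounded in $L^{p^-}(\Sigma)$.
\end{lemma}

\begin{proof}
By \eqref{elem} and Jensen's inequality, the integrand on the left is at most
\[
\int\big(G(\xa-h,x_3)\wedge N\big)^{p_0(x)}d\kappa(h)+p^+M^{p^+}\big(\kappa*(G-N)_+\big)(x).
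\]
Integrate, translate by $h$, and use \eqref{elem} together with $(G-N)_+\le N^{1-p^-}G^{p^-}$. For the last assertion, let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{stab}
Let $G$ be a sequence of matrix fields on $\Omega$ with $[(|G|-\lambda)_+]\to0$ as $\lambda\to\infty$. For every $\theta>0$ there is $\delta>0$ such that $[G-H]<\delta$ implies
\[
\limsup_{k\to\infty}\int_\Omega|g_0(x,G_k)-g_0(x,H_k)|\wedge N\,dx\le\theta\qquad\hbox{for every }N\ge1 .
\]
\end{lemma}

\begin{proof}
For $0<\sigma\le1\le\lambda$, let $b_{\lambda,\sigma}(x)$ be the supremum of $|g_0(x,\xi)-g_0(x,\xi')|$ over $|\xi|\le2\lambda$ and $|\xi-\xi'|\le\sigma$. If either of these two conditions fails, we use (H1) instead. Thus, for all $\xi,\xi'$,
\[
|g_0(x,\xi)-g_0(x,\xi')|\le b_{\lambda,\sigma}(x)+C(|\xi|-\lambda)_+^{p_0(x)}+C(\lambda/\sigma)^{p^+}|\xi-\xi'|^{p_0(x)} .
\]
The upper limit in the statement is therefore at most
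\[
\int_\Omega b_{\lambda,\sigma}\,dx+C[(|G|-\lambda)_+]+C(\lambda/\sigma)^{p^+}\delta .
\]
By dominated convergence the integral tends to $0$ with $\sigma$. Choose $\lambda$, then $\sigma$, then $\delta$.
\end{proof}

\subsection{The decomposition lemma}

\begin{prop}\label{decomp}
Let $v_k\in X$ converge to $0$ in $L^1$. Suppose that $\gamma_k:=|D_kv_k|$ is bounded in $L^{p^-}(\Omega)$ and that
\[
\tau(\lambda):=[(\gamma-\lambda)_+]\to0\qquad\hbox{as }\lambda\to\infty .
\]
Then for every $\delta>0$ there is an interior corrector $w$ with $[Dv-Dw]<\delta$.
\end{prop}

\begin{proof}
We only use the inequality $|D_kv_k|\le\gamma_k$, so we may treat each component separately and assume that $v_k$ is scalar. Its extension by zero belongs to $W^{1,1}(\Sigma)$. We drop the index $k$; upper limits refer to $k\to\infty$. The constants $C$ depend only on $\omega$, $p^\pm$ and $\sup_k\|\gamma_k\|_{L^{p^-}}$. Throughout, $\lambda\ge1$.

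\smallskip
\emph{Step 1: dominated sequences.} We call $G$ \emph{dominated} if $|G|\le2\kappa*\gamma$ for some averaging kernel $\kappa$. In that case $(|G|-2\lambda)_+\le2\kappa*(\gamma-\lambda)_+$, so Lemma \ref{conv} gives
\begin{equation}\label{d1}
[(|G|-2\lambda)_+]\le C\tau(\lambda).
\end{equation}
Where $|G|>4\lambda$ we have $\lambda^{p_0-1}|G|\le2(|G|-2\lambda)^{p_0}$. Moreover $\int_{\{|G|>M\}}|G|\,dx\le CM^{1-p^-}$. Splitting at the level $M$ and letting $M\to\infty$, we obtain
\begin{equation}\label{d2}
\limsup\int_{\{|G|>4\lambda\}}\lambda^{p_0-1}|G|\,dx\le C\tau(\lambda).
\end{equation}
Finally, if $|H|\le C\lambda$, then $|G-H|\le(|G|-2\lambda)_++C(|G-H|\wedge\lambda)$. Hence
\begin{equation}\label{d3}
[G-H]\le C\tau(\lambda)+C\limsup\int_\Sigma\lambda^{p_0-1}\big(|G-H|\wedge\lambda\big)\,dx .
\end{equation}

Let $P_s$ be the convolution in $\xa$ with a standard mollifier of radius $s\eps$. For suitable averaging kernels, depending on $s$,
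\begin{equation}\label{Ps}
|\phi-P_s\phi|\le s\eps\,\kappa*|\na\phi|,\qquad|\na P_s\phi|\le C(s\eps)^{-1}\kappa'*|\phi| .
\end{equation}
For $0<r\le1\le R$ we split
\[
v=z+V+\eps P_rh,\qquad z:=v-P_rv,\quad V:=P_rP_Rv,\quad h:=\eps^{-1}(v-P_Rv).
\]
The sequences $Dz$, $z/(r\eps)$, $DV$, $h/R$ and $\nabla_3h$ are all dominated.

\smallskip
\emph{Step 2: short wavelengths.} We return to the unscaled slab $\R^2\times\eps I$ and apply Lemma \ref{trunc} to $z$, with level $4\lambda$, length $\ell=r\eps$ and weight $a:=\lambda^{p_0-1}$. Boxes with sides at most $5r\eps$ in the slab correspond to boxes with sides at most $5r$ in $\Sigma$. We obtain a corrector $w^1$ with $|Dw^1|\le C\lambda$ and
\[
\int_{\{w^1\ne z\}}\lambda^{p_0}dx\le\int_{\{|z|>4\lambda r\eps\}}\lambda^{p_0}dx+C\int_\Sigma(|Dz|-4\lambda)_+\,\cM_{5r}a\,dx .
\]
We write $\cM_{5r}a=a+(\cM_{5r}a-a)$, and use \eqref{d2} and H\"older's inequality. Since $Dw^1=Dz$ a.e.\ on $\{w^1=z\}$, \eqref{d3} yields
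\begin{equation}\label{short}
[Dz-Dw^1]\le C\tau(\lambda)+C\|\cM_{5r}a-a\|_{L^{(p^-)'}(\Omega')} .
\end{equation}

\smallskip
\emph{Step 3: long wavelengths.} Let $\overline V:=\int_IV\,dx_3$. By \eqref{Ps},
\begin{equation}\label{flat}
\|\na V-\nabla\overline V\|_{L^1(\Sigma)}\le\|\na\nabla_3V\|_{L^1(\Sigma)}\le C(R\eps)^{-1}\|\nabla_3v\|_{L^1(\Sigma)}\le C/R .
\end{equation}
Choose $\ell_k\to0$ with $\|v_k\|_{L^1}/\ell_k\to0$, so that $|\{|\overline V|>\ell_k\}|\to0$. Apply Lemma \ref{trunc} to $\overline V$ on $\R^2$, with level $4\lambda$, length $\ell_k$ and weight $\overline a:=\int_I\lambda^{p_0-1}dx_3$. Note that $\cM_{5\ell_k}\overline a\to\overline a$ in $L^{(p^-)'}(\omega')$. We obtain a corrector $w'=w'(\xa)$ with $|\nabla w'|\le C\lambda$ and, by \eqref{d2} and \eqref{flat},
\begin{equation}\label{bad}
\limsup\int_{\{w'\ne\overline V\}\times I}\lambda^{p_0}dx
\le C\limsup\int_\Sigma(|\nabla\overline V|-4\lambda)_+\lambda^{p_0-1}dx
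\le C\tau(\lambda)+C\lambda^{p^+}/R .
\end{equation}
To match the transverse derivative, we set
\[
w'':=\eps P_rP_R\int_0^{x_3}T_\lambda\big(\eps^{-1}\nabla_3v(\cdot,t)\big)\,dt,\qquad w^2:=w'+w'' .
\]
Then $|w''|\le\eps\lambda$, $|\na w''|\le C\lambda/R$ and $|\eps^{-1}\nabla_3w''|\le\lambda$, so $w^2$ is a corrector. Moreover,
\begin{align*}
|\eps^{-1}\nabla_3(V-w^2)|&\le P_rP_R(\gamma-\lambda)_+,\\
|\na(V-w^2)|\wedge\lambda&\le|\na V-\nabla\overline V|+\lambda\mathbf 1_{\{w'\ne\overline V\}}+|\na w''| .
\end{align*}
We apply Lemma \ref{conv} to the first line, and \eqref{d3}, \eqref{flat}, \eqref{bad} to the second. This gives
\begin{equation}\label{long}
[DV-Dw^2]\le C\tau(\lambda)+C\lambda^{p^+}/R .
\end{equation}

\smallskip
\emph{Step 4: wavelengths comparable to the thickness.} For $\mu\ge K\ge2R$ we set
\[
\tilde h(x):=h(\xa,0)+\int_0^{x_3}T_\mu\big(\nabla_3h(\xa,t)\big)\,dt,\qquad w^3:=\eps P_rT_K\tilde h .
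\]
We have $|w^3|\le K\eps$, $|\na w^3|\le CK/r$ and $|\eps^{-1}\nabla_3w^3|\le\mu$, so $w^3$ is a corrector. Also
\[
\|h-\tilde h\|_{L^1}\le\|(|\nabla_3h|-\mu)_+\|_{L^1}\le C\mu^{1-p^-},\qquad\|\tilde h\|_{L^1}\le CR .
\]
For the planar derivatives, \eqref{Ps} gives
\[
|\na(\eps P_rh-w^3)|\le\frac Cr\,\kappa'*|h-T_K\tilde h|
\le\frac Cr\,\kappa'*\Big((|h|-K)_++|h-\tilde h|\wedge2K\Big).
\]
We estimate the right-hand side by Lemma \ref{conv} and by \eqref{d1}, applied to $h/R$.

For the transverse derivative, $\eps^{-1}\nabla_3(\eps P_rh-w^3)=P_re$, where
\[
e:=\nabla_3h-\mathbf 1_{\{|\tilde h|<K\}}T_\mu(\nabla_3h).
\]
Since $|e|\le|\nabla_3h|$, the sequence $e$ is dominated. It vanishes outside $\{|\nabla_3h|>\mu\}\cup\{|\tilde h|\ge K\}$, a set of measure at most $CR/K$. We estimate $[e]$ by \eqref{d3} with $H=0$, and use Lemma \ref{conv} again. Altogether, with $C_{r,R}$ depending also on $r$ and $R$,
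\begin{equation}\label{mid}
[D(\eps P_rh)-Dw^3]\le C_{r,R}\Big(\tau\Big(\frac K{2R}\Big)+K^{p^+}\mu^{1-p^-}\Big)+C\tau(\lambda)+C\lambda^{p^+}\frac RK .
\end{equation}

\smallskip
\emph{Step 5: conclusion.} We choose $\lambda$ large, then $r$ small and $R$ large, then $K$ large, and finally $\mu$ large. By \eqref{short}, \eqref{long} and \eqref{mid}, the corrector $w:=w^1+w^2+w^3$ makes $[Dv-Dw]$ as small as we wish. Let $\Lambda\ge1$ be a bound for $|Dw|$, and let $\zeta\in C_c^\infty(\omega;[0,1])$. Since $w\to0$ uniformly and $Dv$ vanishes outside $\Omega$,
\[
[Dv-D(\zeta w)]\le C[Dv-Dw]+C\Lambda^{p^+}|\omega\setminus\{\zeta=1\}| .
\]
For a suitable $\zeta$, the interior corrector $\zeta w$ has the required property.
\end{proof}

\subsection{Perturbations with bounded gradients}

The next proposition uses standard arguments. We give the proof because it matters that $p_0$ needs no regularity.

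\begin{prop}\label{bounded}
Let $u\in\cW$ and $A:=(\nabla u,0)$.
\begin{itemize}
\item[\rm(a)] Every corrector satisfies $\liminf_k\int_\Omega g_0(x,A+D_kw_k)\,dx\ge\cG(u)$.
\item[\rm(b)] For every $\theta>0$ there is an interior corrector with $\limsup_k\int_\Omega g_0(x,A+D_kw_k)\,dx\le\cG(u)+\theta$.
\item[\rm(c)] Let $\eps>0$ and $\cG_\eps(v)<\infty$. The lower semicontinuous envelope of $\cG_\eps$ at $v$ is at most $\int_\Omega Qg_\eps(x,D_\eps v)\,dx$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\Lambda:=1+\sup_k\|D_kw_k\|_{L^\infty}$ and $\Psi(\xa)(x_3,\xi):=g_0(x,A(\xa)+\xi)$ for $|\xi|\le\Lambda$. By (H1), $\Psi\in L^1(\omega;\mathbb B)$, where $\mathbb B:=L^1(I;C(\overline B_\Lambda))$.

Let $Y_i$ be the open squares of a grid of step $s$ that are contained in $\omega$, and let $\omega_s$ be their union. For large $k$, choose $\zeta_k\in C_c^\infty(\omega_s;[0,1])$ with $\|w_k\|_{L^\infty}\|\nabla\zeta_k\|_{L^\infty}\le1$ and $|\omega_s\setminus\{\zeta_k=1\}|\to0$. After rescaling $Y_i$ to $Y$, the map $\zeta_kw_k$ is admissible in \eqref{cell} with $\eta=\eps_k/s$. So, for a.e.\ $\ya\in Y_i$,
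\[
|Y_i|\,\overline g(\ya,\nabla u(\ya))\le\int_{Y_i\times I}\Psi(\ya)\big(x_3,D_k(\zeta_kw_k)(x)\big)\,dx .
\]
Average over $\ya\in Y_i$, replace $\Psi(\ya)$ by $\Psi(\xa)$, sum over $i$ and let $k\to\infty$. We obtain
\[
\int_{\omega_s}\overline g(\ya,\nabla u)\,d\ya\le\liminf_{k\to\infty}\int_\Omega g_0(x,A+D_kw_k)\,dx
+\sum_i\fint_{Y_i}\int_{Y_i}\|\Psi(\xa)-\Psi(\ya)\|_{\mathbb B}\,d\xa\,d\ya .
\]
The sum tends to $0$ with $s$, by the continuity of translations in $L^1(\R^2;\mathbb B)$.

(b) Let $(\eta_j,\varphi_j)$ be as in Lemma \ref{celllemma}, with $\varphi_j$ extended periodically in $\ya$. Let $e_j(\xa)$ be the corresponding integral in \eqref{cell} for $F=\nabla u(\xa)$. Each $e_j$ is integrable, and $\inf_je_j=\overline g(\cdot,\nabla u)$. Hence there is a finite measurable partition $E_1,\dots,E_n$ of $\omega$ with $\sum_j\int_{E_j}e_j\,d\xa\le\cG(u)+\theta/2$.

Take compact sets $K_j\subset E_j$, and functions $\zeta_j\in C_c^\infty(\omega;[0,1])$ with disjoint supports such that $\zeta_j=1$ on $K_j$. Set
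\[
w_k(x):=\sum_{j=1}^n\zeta_j(\xa)\,\frac{\eps_k}{\eta_j}\,\varphi_j\Big(\frac{\eta_j\xa}{\eps_k},x_3\Big).
\]
On $K_j\times I$ we have $D_kw_k=(D_{\eta_j}\varphi_j)(\eta_j\xa/\eps_k,x_3)$. The Riemann--Lebesgue lemma for integrable functions with values in the continuous periodic functions \cite[Lemma 5.2]{Al} shows that the integral over $K_j\times I$ tends to $\int_{K_j}e_j\,d\xa$.

For large $k$, $|D_kw_k|\le\Lambda:=1+\max_{j\le n}\|D_{\eta_j}\varphi_j\|_{L^\infty}$, and $\Lambda$ does not depend on the sets $K_j$. On the rest of $\Omega$ the integrand is at most $c+c(|A|+\Lambda)^{p_0}\in L^1(\Omega)$. Its contribution is less than $\theta/2$ if $|\omega\setminus\bigcup_jK_j|$ is small enough.

(c) Undo the scaling, so that $D_\eps$ becomes $\nabla$, and repeat the proof of (b) in three variables. Let $\{\varphi_j\}$ be a countable $C^1$-dense family of test maps for Dacorogna's formula, extended periodically. Let $e_j(x):=\int_{(0,1)^3}g_\eps(x,\nabla v(x)+\nabla\varphi_j(y))\,dy$, so that $\inf_je_j=Qg_\eps(\cdot,\nabla v)$. Choose $E_j$, $K_j$, $\zeta_j$ as before, now in the three-dimensional domain. The maps $v+\sum_{j\le n}\zeta_jk^{-1}\varphi_j(k\,\cdot)$ converge to $v$ as $k\to\infty$, and the upper limit of their energies exceeds $\int Qg_\eps(x,\nabla v)\,dx$ by at most $\theta$.
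\end{proof}

\section{Dimensional reduction}\label{sec4}

We assume (H1) and (H2), and keep the notation of Section \ref{sec3}. A sequence has \emph{bounded energy} if $\limsup_k\cG_k(u_k)<\infty$. For $u_k\in X$, this is equivalent to $\cC(\{u_k\})<\infty$.

\subsection{Compactness}

\begin{prop}\label{compact}
Let $\{u_k\}$ have bounded energy. Up to a subsequence, $u_k\to u$ in $L^1(\Omega;\R^3)$ for some $u\in\cW$, the maps $v_k:=u_k-u$ satisfy the assumptions of Proposition {\rm\ref{decomp}}, and $[(|D_ku_k|-\lambda)_+]\to0$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
By (H1), $D_ku_k$ is bounded in $L^{p^-}$. By Poincar\'e's inequality, a subsequence converges weakly in $W^{1,p^-}$ and strongly in $L^1$ to some $u\in X$ with $\nabla_3u=0$. Thus $u\in W_0^{1,p^-}(\omega;\R^3)$.

We may assume that $D_ku_k$ generates a Young measure $\{\nu_x\}$ \cite{Ball}. This means that $\int_\Omega\psi(x,D_ku_k)\,dx\to\int_\Omega\int\psi(x,\xi)\,d\nu_x\,dx$ for every bounded Carath\'eodory $\psi$. The weak limit of $D_ku_k$ is then the barycentre of $\nu_x$. By \eqref{elem} and (H2),
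\[
\int_\Omega\int(|\xi|\wedge M)^{p_0(x)}d\nu_x\,dx=\lim_{k\to\infty}\int_\Omega(|D_ku_k|\wedge M)^{p_k}dx\le C,
\]
with $C$ independent of $M$. Hence $\int_\Omega\int|\xi|^{p_0(x)}d\nu_x\,dx<\infty$, and Jensen's inequality gives $u\in\cW$. For $A=0$ and for $A=(\nabla u,0)$, dominated convergence yields
\[
[(|D_ku_k-A|-\lambda)_+]=\int_\Omega\int(|\xi-A(x)|-\lambda)_+^{p_0(x)}d\nu_x\,dx\to0
\qquad\hbox{as }\lambda\to\infty .\qedhere
\]
\end{proof}

\subsection{The lower and upper bounds}

We first show that the region where the gradients stay bounded already carries the whole membrane energy.

\begin{prop}\label{lower}
Let $\{u_k\}$ have bounded energy and converge to $u$ in $L^1$. Then
\[
\cG(u)\le\lim_{M\to\infty}\liminf_{k\to\infty}\int_{\{|D_ku_k|\le M\}}g_k(x,D_ku_k)\,dx .
\]
\end{prop}

\begin{proof}
Let $b$ be any number greater than the right-hand side. Choose increasing indices $k_j$ such that the integral with $k=k_j$ and $M=j$ is less than $b$, and relabel. Set $G_k:=D_ku_k$ and $E_{k,M}:=\{|G_k|\le M\}$. By (H2),
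\[
\limsup_{k\to\infty}\int_{E_{k,M}}g_0(x,G_k)\,dx\le b\qquad\hbox{for every }M .
\]
We pass to a further subsequence as in Proposition \ref{compact}. Given $\theta>0$, let $\delta$ be provided by Lemma \ref{stab} for $G$. By Proposition \ref{decomp} there is a corrector $w$ such that $H_k:=(\nabla u,0)+D_kw_k$ satisfies $[G-H]<\delta$.

By (H1), $g_0(x,H_k)\le\phi(x)$ for some $\phi\in L^1(\Omega)$ independent of $k$. Therefore, for every $N\ge1$,
\[
g_0(x,H_k)\le g_0(x,G_k)+|g_0(x,G_k)-g_0(x,H_k)|\wedge N+(\phi-N)_+ .
\]
We use this bound on $E_{k,M}$, and the bound $\phi$ on its complement, whose measure is at most $C/M$. Proposition \ref{bounded}(a) gives
\[
\cG(u)\le b+\theta+\int_\Omega(\phi-N)_+dx+\sup_{|E|\le C/M}\int_E\phi\,dx .
\]
Let $M,N\to\infty$ and then $\theta\to0$.
\end{proof}

Next we replace the oscillations of a given sequence by optimal ones, without increasing the concentrated energy.

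\begin{prop}\label{upper}
Let $\{u_k\}$ have bounded energy and converge to $u$ in $L^1$. For every $\varphi\in C_c^\infty(\omega;\R^3)$,
\[
\Big(\Gls_{k\to\infty}\cG_k\Big)(u+\varphi)\le\cG(u+\varphi)+\cC(\{u_k\}).
\]
\end{prop}

\begin{proof}
Passing to a subsequence does not increase $\cC$. By the subsequence property recalled in Section \ref{sec2}, we may therefore assume the conclusions of Proposition \ref{compact}.

Fix $\theta>0$. Let $\bar w$ be the interior corrector given by Proposition \ref{bounded}(b) for $u+\varphi$, and set $G_k:=(\nabla u+\nabla\varphi,0)+D_k\bar w_k$. Lemma \ref{stab} applies to $G$ and provides some $\delta>0$. Let $w$ be the interior corrector given by Proposition \ref{decomp} for $v_k=u_k-u$ and this $\delta$. We define
\[
\tilde u_k:=u_k+\varphi-w_k+\bar w_k\in X,\qquad H_k:=D_k\tilde u_k .
\]
Then $\tilde u_k\to u+\varphi$ in $L^1$ and $[G-H]<\delta$. Moreover $|H_k-D_ku_k|\le\Lambda$ for some constant $\Lambda$.

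Let $M\ge1$ and $E_{k,M}:=\{|D_ku_k|\le M\}$. On this set $|H_k|\le M+\Lambda$, so $g_0(x,H_k)$ is bounded there by a constant $N$. By (H2) and Lemma \ref{stab},
\[
\limsup_{k\to\infty}\int_{E_{k,M}}g_k(x,H_k)\,dx\le\limsup_{k\to\infty}\int_\Omega g_0(x,G_k)\,dx+\theta\le\cG(u+\varphi)+2\theta .
\]
Outside $E_{k,M}$, \eqref{plip} gives
\[
Qg_k(x,H_k)\le g_k(x,D_ku_k)+C_\Lambda M^{-1}|D_ku_k|^{p_k}.
\]
We add the two estimates, use $Qg_k\le g_k$ on $E_{k,M}$, and let $M\to\infty$. This gives
\[
\limsup_{k\to\infty}\int_\Omega Qg_k(x,D_k\tilde u_k)\,dx\le\cG(u+\varphi)+2\theta+\cC(\{u_k\}).
\]
By Proposition \ref{bounded}(c), the left-hand side is not smaller than the $\Gamma$-limsup of $\cG_k$ at $u+\varphi$. Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
Outside $\cW$ all the terms in \eqref{split} are infinite, by Proposition \ref{compact}. Let $u\in\cW$. Proposition \ref{lower}, applied to subsequences with bounded energy, gives the first inequality in \eqref{split}. It also gives $\limsup_k\cG_k(u_k)\ge\cG(u)+\cC(\{u_k\})$ whenever $u_k\to u$ with bounded energy. Together with Proposition \ref{upper} for $\varphi=0$, this proves the identity in \eqref{split}.

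In particular $\cG+\cS$ is lower semicontinuous. Since $\cG$ is finite and upper semicontinuous on $\cW$, it follows that
\begin{equation}\label{Slsc}
\cS\hbox{ is lower semicontinuous for the norm of }\cW .
\end{equation}
Proposition \ref{upper} and \eqref{split} give $\cS(u+\varphi)\le\cS(u)$ for $\varphi\in C_c^\infty(\omega;\R^3)$. By \eqref{Slsc} this extends to $\varphi\in\cH$. Exchanging $u$ and $u+\varphi$ gives equality. Since $\cS(0)=0$, (i) follows.

Finally, (ii) follows from (H1), because $|\{|D_ku_k|>M\}|\le C/M$ along sequences with bounded energy.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{layers}}]
Combine Theorem \ref{general} with Lemma \ref{density}.
\end{proof}

\subsection{The role of the approximating exponents}

We return to \eqref{Feps}, with $p_\eps\to p_0=p_0(\xa)$ in $L^1(\Omega)$. Set
\[
g_\eps(x,\xi):=f(\xa,\eps x_3,p_\eps(x),\xi),\qquad g_0(x,\xi):=f(\xa,0,p_0(\xa),\xi).
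\]
Then (H1) follows from \eqref{fgrowth}. Condition (H2) follows from the uniform continuity of $f(\xa,\cdot,\cdot,\cdot)$ on compact sets, by passing to subsequences along which $p_\eps\to p_0$ a.e. Thus $\cG_\eps=\cF_\eps$, and $\cG=\cF$ by Lemma \ref{celllemma}(b). Testing $\cS$ with constant sequences and using \eqref{Slsc}, we find that
\begin{equation}\label{Szero}
\cS=0\hbox{ on }\cW\ \hbox{ if }p_\eps\le p_0,\qquad\quad
\cS=0\hbox{ on }\cK\ \hbox{ if }p_\eps\to p_0\hbox{ in }L^\infty(\Omega).
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{extremes}}]
(i) This follows from \eqref{split} and \eqref{Szero}.

(ii) By \eqref{split} and \eqref{Szero}, it suffices to show that $u\in\cK$ whenever $u_k\to u$ with bounded energy. By Fubini's theorem and Chebyshev's inequality, there are $t_k\in I\setminus\{0\}$ such that the slices $v_k:=u_k(\cdot,t_k)$ belong to $W_0^{1,1}(\omega;\R^3)$, converge to $u$ in $L^1$, and satisfy
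\[
\int_\omega|\nabla v_k|^{p_0+\eps_k|t_k|}d\xa\le C .
\]
So $\{v_k\}$ is a bounded sequence in $\cK$, and \eqref{closed} applies. The last assertion is contained in Lemma \ref{density}.

(iii) Let $\bar p:=\mathop{\rm ess\,sup}p_0$, and take $p^+=q$. For small $\eps$ we set
\[
N_\eps:=\big(m(\sqrt\eps)+\sqrt\eps\big)^{-1/(p^++1)},\qquad
M_\eps:=N_\eps^{(p^--1)/p^+},\qquad
\theta(\eps):=M_\eps^{\bar p-q}.
\]
The function $\theta$ is nondecreasing and tends to $0$ as $\eps\to0$. Moreover,
\begin{equation}\label{choice}
N_\eps^{p^++1}m(\sqrt\eps)\le1,\qquad M_\eps^{p^+}N_\eps^{1-p^-}=1,\qquad M_\eps^{p^+}\sqrt\eps\le1 .
\end{equation}
Let $\theta_j:=8\theta(2^{2-j})$, and take $j_0$ so large that $\theta_j\le1$ for $j\ge j_0$. We define
\[
J:=\bigcup_{j\ge j_0}\big(2^{-j-1},\,2^{-j-1}(1+\theta_j)\big),\qquad J_\eps:=\{t\in I:\ \eps t\in J\}.
\]
Since $\theta_j\to0$, we have $|J_\eps|\to0$, hence $p_\eps\to p_0$ in $L^1(\Omega)$. If $2^{1-j}<\eps\le2^{2-j}$, the $j$-th interval lies in $\eps I$, so $|J_\eps|\ge\theta_j/8\ge\theta(\eps)$.

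By Theorem \ref{general}, it suffices to show that $u\in\cH$ whenever $u_k\to u$ with bounded energy. Truncation preserves the bound on the energy, and $T_Ku\to u$ in $\cW$. So we may assume that the $u_k$ are uniformly bounded. We write $\eps=\eps_k$, $\sigma=\sqrt\eps$, $M=M_\eps$, and set
\[
\hat u_k:=\fint_{J_\eps}u_k\,dx_3\in W_0^{1,q}(\omega;\R^3),\qquad
\phi_k:=\Pi_\sigma\hat u_k\in C_c^\infty(\omega;\R^3).
\]
For a.e.\ $x_3$ we have $\|\hat u_k-u_k(\cdot,x_3)\|_{L^1(\omega)}\le\|\nabla_3u_k\|_{L^1(\Omega)}\le C\eps$. By \eqref{Pi}, it follows that $\phi_k\to u$ in $L^1$ and
\begin{equation}\label{close}
\|\nabla\phi_k-\na\Pi_\sigma u_k\|_{L^1(\Omega)}\le C\sqrt\eps,
\end{equation}
where $\Pi_\sigma$ acts on each slice.

Since $p_\eps=q$ on $\omega\times J_\eps$, Jensen's inequality and \eqref{Pi} give $\int_\omega|\nabla\phi_k|^qd\xa\le C/|J_\eps|$. Therefore
\[
\int_{\{|\nabla\phi_k|>M\}}|\nabla\phi_k|^{p_0}dx\le CM^{\bar p-q}/|J_\eps|\le C .
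\]
Since $p_\eps\ge p_0$, the functions $G_k:=|\na u_k|+|u_k|$ satisfy $\int_\Omega G_k^{p_0}dx\le C$. Let $\kappa$ be the uniform probability measure on $B_\sigma$. We use \eqref{elem}, \eqref{close} and \eqref{Pi}, and then \eqref{convest} with $N=N_\eps$ together with \eqref{choice}. This yields
\[
\int_\Omega(|\nabla\phi_k|\wedge M)^{p_0}dx\le CM^{p^+}\sqrt\eps+C\int_\Sigma\big((\kappa*G_k)\wedge M\big)^{p_0}dx\le C .
\]
Thus $\{\phi_k\}$ is bounded in $\cH$, and $u\in\cH$ by \eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The conditions are sufficient by Theorem \ref{general} and \eqref{Szero}. They are necessary by parts (iii) and (ii) of Theorem \ref{extremes}, since $\cF$ is finite on $\cW$.
\end{proof}

\subsection{Examples}

The first two examples use Zhikov's saddle point construction \cite{Z}. Let $\omega$ be the unit disc, with polar coordinates $(r,\vartheta)$, and let $f$ be any density as in Theorem \ref{main}. Let $\omega_\pm$ be the sectors $\{\pm\cos\vartheta>3/4\}$, and let $\beta$ be their opening angle. We set
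\[
u_*:=(1-r)\,T_1(2\cos\vartheta)\,e_1\in W_0^{1,1}(\omega;\R^3).
\]
Then $|\nabla u_*|\le C/r$, and $|\nabla u_*|\le1$ where $|\cos\vartheta|\ge1/2$. For $v\in W_0^{1,1}(\omega;\R^3)$ with first component $v^1$, and $0\le t<1$, we set
\[
j_t(v):=\frac1\beta\Big(\int_{\omega_-\setminus B_t}\frac{\partial_rv^1}r\,d\xa-\int_{\omega_+\setminus B_t}\frac{\partial_rv^1}r\,d\xa\Big)
\]
whenever the integrals converge. For $t>0$, this is the difference between the means of $v^1$ on the arcs $\omega_+\cap\partial B_t$ and $\omega_-\cap\partial B_t$. Hence $j_0=0$ on $C_c^\infty(\omega;\R^3)$, whereas $j_0(u_*)=2$.

\begin{exa}[Uniformly continuous exponents]\label{ex1}
Let $p_0:=2+\mu(r)\chi(\vartheta)$, where $\mu(r):=\frac14(\log(e/r))^{-1/2}$. Here $\chi$ is continuous and periodic, $|\chi|\le1$, $\chi=1$ where $|\cos\vartheta|\ge3/4$, and $\chi=-1$ where $|\cos\vartheta|\le1/2$. Then $p_0\in C(\overline\omega)$.

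The substitution $r=e^{-s}$ shows that $\int_0^1r^{a\mu(r)-1}dr<\infty$ for every $a>0$. Taking $a=1$, we get $u_*\in\cW$. On $\omega_\pm$ the conjugate exponent satisfies $p_0'\le2-\mu/2$, so $1/r\in L^{p_0'(\cdot)}(\omega_\pm)$. Thus $j_0$ is continuous on $\cW$, and $u_*\notin\cH$.

By Theorem \ref{extremes}, the exponents $p_0-|x_3|$ and $p_0+|x_3|$ give the different $\Gamma$-limits $\cF$ and $\cF_\cH$. Both exponents are uniformly continuous, and for both $p_\eps\to p_0$ uniformly.
\end{exa}

\begin{exa}[A finite concentration term]\label{ex2}
Let $p_0=3$ on $\omega_+\cup\omega_-$ and $p_0=3/2$ elsewhere, so that $u_*\in\cW$. Let $p=2$ on the double cone $\{|\xa|<|x_3|\}$ and $p=p_0$ elsewhere. Then $p_\eps=2$ on $Z_\eps:=\{|\xa|<\eps|x_3|\}$ and $p_\eps=p_0$ outside $Z_\eps$. We claim that, for every sequence $\eps_k\to0^+$,
\[
0<\cS(u_*)<\infty .
\]

For the upper bound, let $\psi(s):=1\wedge(2s-1)_+$ and $u_\eps:=\psi\big(|\xa|/(\eps|x_3|)\big)u_*$. Outside $Z_\eps$ we have $u_\eps=u_*$, and in $Z_\eps$ we have $|D_\eps u_\eps|\le C/(\eps|x_3|)$. So $u_\eps\to u_*$ with bounded energy.

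For the lower bound, let $u_k\to u_*$ with bounded energy. The fields $\mathbf 1_{\Omega\setminus Z_{\eps_k}}\na u_k$ converge weakly to $\nabla u_*$ in $L^1(\Omega)$ and are bounded in $L^3(\omega_\pm\times I)$. Since $1/r\in L^{3/2}(\omega)$,
\[
\int_Ij_{\eps_k|x_3|}\big(u_k(\cdot,x_3)\big)\,dx_3\to j_0(u_*)=2 .
\]
The trace and Poincar\'e inequalities give $|j_t(v)|^2\le C\int_{B_t}|\nabla v|^2d\xa$, with $C$ independent of $t$ by scaling. Hence $\liminf_k\int_{Z_{\eps_k}}|\na u_k|^2dx\ge4/C$. Since $|Z_{\eps_k}|\to0$, we conclude that $\cC(\{u_k\})\ge4/(cC)$.

This additional energy is located at the origin. Indeed, by Theorem \ref{general}(i), it does not change if $u_*$ is multiplied by any smooth cut-off function equal to $1$ near that point.
\end{exa}

\begin{rem}\label{bounds}
The uniform bounds on the exponents are needed in Corollary \ref{layers}, even when $p_0\equiv2$. Take $g_\eps=|\xi|^{p_\eps}$, so that $\cG(u)=\int_\omega|\nabla u|^2d\xa$. In both cases below, $p_\eps\to2$ in $L^1(\Omega)$.

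(a) Let $p_\eps=1/\eps$ on $\omega\times(0,\eps^2)$ and $p_\eps=2$ elsewhere. If $u_\eps\to u$ with bounded energy, the means $\hat u_\eps$ over this layer converge to $u$ in $L^1$. They satisfy $\|\nabla\hat u_\eps\|_{L^{1/\eps}}\le(C\eps^{-2})^\eps\to1$. So the limit energy is infinite unless $|\nabla u|\le1$ a.e.

(b) Let $A_\eps:=\eps\mathbb Z+(0,\eps^2)$. Let $p_\eps=1$ where $x_1\in A_\eps$ or $x_2\in A_\eps$, and $p_\eps=2$ elsewhere. Set $s_\eps(t):=\eps^{-1}\int_0^t\mathbf 1_{A_\eps}$. For $u\in C_c^\infty(\omega;\R^3)$, the maps $u(s_\eps(x_1),s_\eps(x_2))$ converge to $u$, and their gradients vanish where $p_\eps=2$. Their energy is at most $C\|\nabla u\|_{L^\infty}$. So the limit energy of $tu$ grows at most linearly in $t$.
\end{rem}

\end{document}
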